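\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\K}{\mathbb K}
\newcommand{\ii}{\mathrm i}\newcommand{\ee}{\mathrm e}\newcommand{\be}{\mathbf e}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}\newcommand{\fR}{\mathfrak R}
\newcommand{\co}{\mathrm{co}}\newcommand{\cl}{\mathrm{cl}}
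\newcommand{\per}{\mathrm{per}}\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[Helical breathers for nonlinear Maxwell equations]{Helical breathers for cubic Maxwell equations with retarded material laws: the full range of speeds and slowly decaying kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maxwell equations, waveguides, retardation, polychromatic breathers, helical symmetry, whispering gallery modes}

\begin{abstract}
We construct time-periodic travelling breathers for Maxwell's equations with a retarded cubic polarization. In cylindrical waveguides, Ohrem and Reichel found transverse-electric breathers provided the wave is slower than light everywhere in the material and the Fourier coefficients of the retardation kernel decay like $|k|^{-\alpha}$ with $\alpha>3/2$. For focusing dielectrics we show, using helical fields, that only the speed of light in the cladding matters and that $\alpha>1$ suffices. For a step-index fibre the resulting range of speeds is exact, endpoint included. Between the light speeds of its core and its cladding we obtain breathers for every $\alpha>0$. We also weaken the assumption on the kernel in the transverse-electric theorem, in both the slab and the cylindrical geometry.
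\end{abstract}
\maketitle

\section{Introduction}

This paper concerns time-periodic solutions of Maxwell's equations
\begin{equation}\label{maxwell}
\nabla\cdot\mathbf D=0,\quad \nabla\times\mathbf E=-\mathbf B_t,\quad
\nabla\cdot\mathbf B=0,\quad \nabla\times\mathbf H=\mathbf D_t
\end{equation}
which travel along a waveguide and are localized across it. With the vacuum constants set to $1$, the material laws are those of \cite{OR}: $\mathbf H=\mathbf B$ and $\mathbf D=\mathbf E+G(\mathbf x)*\mathbf E+\mathbf P$, where
\begin{equation}\label{law}
\text{(i)}\ \ \mathbf P=h(\mathbf x)\,\nu*\Gamma(\mathbf E)\qquad\text{or}\qquad
\text{(ii)}\ \ \mathbf P=h(\mathbf x)\,\Gamma(\nu*\mathbf E),\qquad \Gamma(v):=|v|^2v.
\end{equation}
Here $G(\mathbf x)$ and $\nu$ are finite real measures on $[0,\infty)$ and $*$ is convolution in time. All results hold for both laws. The coefficients $G,h$ depend only on $x$ (slab geometry, $d=1$) or only on $r=|X|$, where $X=(x,y)$ (cylindrical geometry, $d=2$).

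Fix a period $T>0$ and put $\omega=2\pi/T$, $\T=\R/T\Z$, $e_k(t)=\ee^{\ii k\omega t}$. We give $\T$ total mass $1$. On periodic fields the kernels act through their periodic reductions, i.e.\ their push-forwards to $\T$. As in \cite{OR}, these are always assumed to be even, so that
\[
\epsilon_k(\mathbf x):=1+\int\overline{e_k}\,dG(\mathbf x),\qquad N_k:=\int\overline{e_k}\,d\nu
\]
are real and even in $k$. A wave of speed $c>0$ has the form $\mathbf E=E(X,t-z/c)$ with a profile $E=\sum_kE_k(X)e_k(t)$, and likewise for the other fields. With $\nabla_k=(\partial_x,\partial_y,-\ii\omega k/c)$, eliminating $\mathbf B$ gives
\begin{equation}\label{modes}
L_kE_k=P_k\quad(k\ne0),\qquad L_kY:=(\omega k)^{-2}\,\nabla_k\times\nabla_k\times Y-\epsilon_kY .
\end{equation}

Monochromatic guided waves have been studied since the work of Stuart \cite{Stuart}. Mederski and Reichel \cite{MR} treated the monochromatic vector problem when the permittivity lies between $0$ and $c^{-2}$ everywhere. Polychromatic breathers for defocusing instantaneous or time-averaged Kerr laws, with a period adapted to the waveguide, are constructed in \cite{OR0}. Polychromatic waves with complex frequencies appear in \cite{DHH}.

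For the laws \eqref{law}, the closest result is due to Ohrem and Reichel \cite[Theorem 1.3]{OR}. They find transverse-electric (TE) breathers $E=w(x,t)\be_y$ or $E=w(r,t)\be_\theta$ under the assumptions
\begin{equation}\label{old}
\sup_{k,\mathbf x}\epsilon_k(\mathbf x)<c^{-2},\qquad
|k|^{-\beta}\lesssim N_k\lesssim|k|^{-\alpha}\ \text{ whenever }kN_k\ne0,\qquad \alpha>\tfrac{d+1}2 .
\end{equation}
The first one makes the problem elliptic, but it excludes all speeds at which a fibre guides linear waves. Ohrem \cite{O} later treated hyperbolic slab problems with $\alpha>\frac32$, for materials with a spectral gap around each relevant harmonic. He allows $N_k$ to change sign and needs the lower bound only for law (ii). We know of no result for \eqref{law} in the cylindrical geometry beyond \eqref{old}, and of none with $\alpha\le1$.

We replace TE-modes by \emph{helical fields of twist $m$}. Their three cylindrical components depend only on
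\[
r\qquad\text{and}\qquad t-z/c+m\theta/\omega .
\]
In effect, the twist replaces $c^{-2}$ by $c^{-2}+m^2/(\omega r)^2$. This restores ellipticity in the core. It also prevents concentration on the axis, which is the source of the exponent $\frac32$. For scalar equations, screw-symmetric and rotating solutions were studied in \cite{AKW,KW}.

\begin{definition}\label{def}
In the cylindrical geometry, a \emph{breather} is a real $T$-periodic travelling solution of \eqref{maxwell}, \eqref{law} such that $E\neq0$, $E_0=0$ and
\[
\partial_t^jE,\ \partial_t^jD\in (L^2\cap L^\infty)(\R^2\times\T),\qquad
\partial_t^jB\in W^{1,p}(\R^2\times\T)\qquad(j\ge0,\ 2\le p<\infty).
\]
\end{definition}

\subsection{Example}
Our results are most complete for the step-index fibre
\begin{equation}\label{step}
\epsilon_k=\epsilon_\co,\ h=1\ \text{ for }r<1,\qquad
\epsilon_k=\epsilon_\cl,\ h=0\ \text{ for }r>1,\qquad \epsilon_\co>\epsilon_\cl>0 .
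\end{equation}
The speeds of light in its core and cladding are $c_\co=\epsilon_\co^{-1/2}<c_\cl=\epsilon_\cl^{-1/2}$.

\begin{theorem}\label{thm:step}
Consider the fibre \eqref{step}. Let the numbers $N_k$, $k\ne0$, be nonnegative and not all zero.
\begin{enumerate}
\item[(a)] If $N_k=o(1/|k|)$, or if the periodic reduction of $\nu$ is a function of bounded variation, there are infinitely many breathers for every $c\in(0,c_\cl]$.
\item[(b)] If $N_k\lesssim|k|^{-\alpha}$ for some $\alpha>0$, there are infinitely many breathers for every $c\in(c_\co,c_\cl]$.
\item[(c)] There is no breather, helical or not, with $c>c_\cl$.
\end{enumerate}
\end{theorem}

For this fibre \cite{OR} covers $c<c_\co$ and $\alpha>\frac32$. Part (b) includes the singular kernels $\nu(\tau)=|\sin(\omega\tau/2)|^{\alpha-1}\mathbf 1_{[0,T]}(\tau)$ with $0<\alpha<1$, for which $N_k\simeq|k|^{-\alpha}$.

\subsection{Main theorem}
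For $j=1,2$ we use the decay condition
\begin{equation}\tag{D$_j$}
\sum_{M\le k<2M}k^jN_k^2\to0\qquad\text{as }M\to\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $T,c>0$. Let $G$ and $h$ be measurable and bounded, with $h\not\le0$. Let the numbers $N_k$, $k\neq0$, be nonnegative and not all zero.
\begin{enumerate}
\item[(a)] In the cylindrical geometry assume $h\ge0$, $\inf_{k,r}\epsilon_k(r)>0$ and $(\mathrm D_1)$. Assume that for some $R>0$ one of the following holds:
\begin{enumerate}
\item[(C1)] $\sup_{k,\,r>R}\epsilon_k(r)<c^{-2}$;
\item[(C2)] for $r>R$ we have $h=0$, and each $\epsilon_k$ is a constant $\le c^{-2}$.
\end{enumerate}
Then there is a helical breather of twist $m$ for every sufficiently large $m\in\N$.
\item[(b)] In either geometry assume $\sup_{k,\mathbf x}\epsilon_k(\mathbf x)<c^{-2}$ and $(\mathrm D_d)$. If $d=1$, assume as in \cite{OR} one of the following:
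\begin{enumerate}
\item[(S1)] $h(x)\to0$ as $|x|\to\infty$;
\item[(S2)] $\epsilon_k=\epsilon_k^\per+\epsilon_k^\loc$ and $h=h^\per+h^\loc$, where the $\epsilon_k^\per$ and $h^\per\not\le0$ have a common period, and $\epsilon_k^\loc,h^\loc\ge0$ tend to $0$ as $|x|\to\infty$.
\end{enumerate}
Then there is a nonzero $T$-periodic TE-solution with $\partial_t^jE\in W^{2,p}$, $\partial_t^jB\in W^{1,p}$ and $\partial_t^jD\in L^p$ on $\R^d\times\T$, for all $j\ge0$ and $p\in[2,\infty]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition $(\mathrm D_j)$ holds if $N_k=o(|k|^{-(j+1)/2})$. So part (b) contains \cite[Theorem 1.3]{OR} and removes the lower bound on $N_k$.

If the periodic reduction of $\nu$ has bounded variation, then $kN_k$ is bounded. Moreover $\sum_{k\neq0} N_k<\infty$, because the Fej\'er means at $0$ are bounded. Hence $(\mathrm D_1)$ holds. Breathers of different twist are distinct, so Theorem~\ref{thm:step}(a) follows from Theorem~\ref{thm:main}(a).
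\end{remark}

\begin{remark}
Unlike part (b), part (a) requires $h\ge0$ and positive permittivity. It also asserts no spatial derivatives of $E$, whose radial component will in general jump at an interface. One would like existence for every $\alpha>0$ at every admissible speed. We prove this only in the range of Theorem~\ref{thm:step}(b). For $c\le c_\co$, and for general profiles, we do not know whether $(\mathrm D_1)$ can be relaxed.
\end{remark}

\subsection{Outline of paper}
Section~\ref{s:var} sets up a strongly indefinite functional on helical fields. Section~\ref{s:ex} finds a critical point, and Section~\ref{s:reg} turns it into a breather, which proves Theorem~\ref{thm:main}(a). Section~\ref{s:step} proves Theorem~\ref{thm:step}(b) by a perturbation argument and Theorem~\ref{thm:step}(c) by a Pohozaev identity. TE-modes are treated in Section~\ref{s:te}.

\section{Variational problem}\label{s:var}

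In Sections~\ref{s:var}--\ref{s:reg} the assumptions of Theorem~\ref{thm:main}(a) are in force. Fix $n\in\N$ with $N_n>0$. Let $\K$ be the set of odd multiples of $n$, and let $\fR=\{k\in\K:N_k>0\}$. A field has frequencies in $\K$ exactly if it changes sign under the time shift $T/2n$, and $\Gamma$ preserves this property. Following \cite{OR}, put $U=E$ for law (i) and $U=\nu*E$ for law (ii). Both laws lead to
\begin{equation}\label{eff}
L_kU_k=N_kF_k\quad(k\in\K),\qquad F:=h\,\Gamma(U).
\end{equation}

The $k$-th coefficient of a helical field is a \emph{$k$-mode}, i.e.\ a field
\[
Y=\ee^{\ii km\theta}\bigl(Y_r(r)\be_r+Y_\theta(r)\be_\theta+Y_z(r)\be_z\bigr).
\]
We always have $km\in\Z$ and $|km|\ge6$. From now on $\nabla$ and $\Delta$ act on $X$, and implicit constants do not depend on $k$. We write
\[
V_k=c^{-2}-\epsilon_k,\qquad \rho=1+r^{-2},\qquad \rho_j=\min\{\rho,j\},\qquad \|Y\|_\rho^2=\int_{\R^2}\rho|Y|^2 .
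\]

Let $Z,g$ be $k$-modes with $\nabla_k\cdot Z=0$ and $\nabla_k\times g=0$. In cylindrical coordinates, using $1+r^{-1}\le2\rho r$, these equations give
\begin{equation}\label{ode}
|Z_r'|\lesssim|k|\,\rho r\,|Z|,\qquad |g_\theta'|+|g_z'|\lesssim|k|\,\rho r\,|g| .
\end{equation}
If $g\in L^2$, then $g=\nabla_k\phi$ with $\phi=\frac{\ii c}{\omega k}\,g\cdot\be_z\in H^1$, and $g\cdot\be_\theta=\ii km\phi/r$. Therefore
\begin{equation}\label{test}
\nabla_k(\rho_j\phi)=\rho_j\Bigl(g+\frac{\vartheta_j}{\ii km}(g\cdot\be_\theta)\,\be_r\Bigr),\qquad
\vartheta_j:=\frac{r\rho_j'}{\rho_j}\in[-2,0].
\end{equation}

\begin{lemma}\label{l:grad}
Let $g,p\in L^2$ be $k$-modes with $\nabla_k\times g=0$ and $\nabla_k\cdot(\epsilon_kg+p)=0$. Then
\[
\|g\|_\rho\lesssim\|p\|_\rho,\qquad |g|\lesssim|k|^{1/2}\|p\|_\rho+|p|\quad\text{a.e.}
\]
The constants are uniform for bounded $m$.
\end{lemma}
\begin{proof}
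The field $Z=\epsilon_kg+p$ is orthogonal to \eqref{test}. Hence $\frac23\int\rho_j\epsilon_k|g|^2\le\frac43\int\rho_j|p||g|$, and the first estimate follows as $j\to\infty$. Integrating the derivatives of $|Z_r|^2$, $|g_\theta|^2$, $|g_z|^2$ and using \eqref{ode}, we bound these three functions by $C|k|\|p\|_\rho^2$. Finally, $g_r=(Z_r-p_r)/\epsilon_k$.
\end{proof}

We use the Helmholtz splitting for travelling waves from \cite{MR}. Let $\cU_k$ be the space of $k$-modes $u\in H^1_\loc$ with $\nabla_k\cdot u=0$ and $\nabla u,\,|V_k|^{1/2}u\in L^2$. Let $\cW_k$ be the space of $k$-modes $g\in L^2$ with $\nabla_k\times g=0$. Define
\begin{gather*}
\fa_k(u)=\int\frac{|\nabla u|^2}{\omega^2k^2}+V_k|u|^2,\qquad \fb_k(g)=\int\epsilon_k|g|^2,\\
\fq_k(u,g)=\fa_k(u)+2\Re\int V_k\,u\cdot\bar g-\fb_k(g).
\end{gather*}
The Hermitian form associated with $\fq_k$ is written $\fq_k(\cdot\,;\cdot)$.

A $k$-mode satisfies $\partial_\theta u=\ii kmu+\be_z\times u$, so $|\nabla u|\ge|km||u|/2r$. Also $V_k\ge0$ for $r>R$. We fix any integer $m\ge\max\{6,\,4\omega R\sup_{k,r}|V_k|^{1/2}\}$. Then half of the gradient term in $\fa_k$ dominates $2|V_k||u|^2$ on $r\le R$, and
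\begin{equation}\label{coer}
\fa_k(u)\gtrsim\int k^{-2}|\nabla u|^2+\bigl(|V_k|+r^{-2}\bigr)|u|^2 .
\end{equation}
Put $\Omega=\R^2$ in case (C1) and $\Omega=\{r<2R\}$ in case (C2), so that $h=0$ outside $\Omega$. Since $|u|$ is radial, \eqref{coer} gives
\begin{equation}\label{sup}
\int_\Omega\rho|u|^2\lesssim\fa_k(u),\qquad
\|u\|_\infty^2\lesssim\|u/r\|_2\|\nabla u\|_2\lesssim|k|\,\fa_k(u).
\end{equation}
For cylindrical TE-modes the last factor $|k|$ would be $k^2$. This difference lowers the exponent from $\frac32$ to $1$.

\begin{lemma}\label{l:weak}
Let $(u,g)\in\cU_k\times\cW_k$. Let $f\in L^2+L^{4/3}$ be a $k$-mode which, in case \textup{(C2)}, vanishes for $r>R$. Suppose that
\begin{equation}\label{weak}
\fq_k(u,g;v,\gamma)=\int f\cdot\overline{(v+\gamma)}
\end{equation}
for all Schwartz fields $(v,\gamma)\in\cU_k\times\cW_k$. Then $L_k(u+g)=f$ and $\|u\|_\rho^2\lesssim\fa_k(u)+\fb_k(g)$. In case \textup{(C2)} we have, with an absolute constant,
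\begin{equation}\label{clad}
\int_{r>R}|u|^2\lesssim\int_{R<r<2R}|u|^2+\int|g|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $Y=u+g$. By averaging over rotations it suffices to test $L_kY=f$ with $k$-modes $\varphi\in C_c^\infty$. The fields $\gamma=\nabla_k(\Delta-\omega^2k^2/c^2)^{-1}\nabla_k\cdot\varphi\in\cW_k$ and $v=\varphi-\gamma\in\cU_k$ are Schwartz. We have $L_k\varphi=-(\omega k)^{-2}\Delta v+V_kv-\epsilon_k\gamma$, and the integrals of $u\cdot\bar\gamma$ and $g\cdot\Delta\bar v$ vanish. So the left side of \eqref{weak} equals $\int Y\cdot\overline{L_k\varphi}$.

In case (C2), for $r>R$ we get $\nabla_k\cdot Y=0$ and $\Delta Y=\omega^2k^2V_kY$ with a constant $V_k\ge0$. The components $Y\cdot(\be_x\pm\ii\be_y)$ and $Y\cdot\be_z$ have angular indices of modulus $j\ge5$, and $Y/r\in L^2(r>R)$. Their radial parts are thus multiples of $r^{-j}$ or of the Bessel function $K_j(\omega|k|V_k^{1/2}r)$. As $s^jK_j(s)$ decreases, $r^2|Y|$ is nonincreasing. Hence $\int_{r>2R}|Y|^2\lesssim\int_{R<r<2R}|Y|^2$, which gives \eqref{clad}. The bound for $\|u\|_\rho$ follows from \eqref{coer}, \eqref{sup} and \eqref{clad}.
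\end{proof}

\begin{lemma}\label{l:res}
Let $f$ be as in Lemma~\ref{l:weak}, with $\|f\|_\rho<\infty$. Exactly one pair $(u,g)$ satisfies \eqref{weak} for all $(v,\gamma)\in\cU_k\times\cW_k$. The solution $\cR_kf:=u+g$ of $L_kY=f$ obeys
\[
\|\cR_kf\|_\rho\lesssim\|f\|_\rho,\qquad|\cR_kf|\lesssim|k|^{1/2}\|f\|_\rho+|f|\quad\text{a.e.}
\]
\end{lemma}
\begin{proof}
We have $\Re\fq_k(u,g;u,-g)=\fa_k(u)+\fb_k(g)$. The Lax--Milgram lemma gives a unique solution, with $\fa_k(u)+\fb_k(g)\lesssim\|f\|_2^2$. The estimates for $u$ follow from Lemma~\ref{l:weak} and \eqref{sup}. Those for $g$ follow from Lemma~\ref{l:grad} with $p=\epsilon_ku+f$.
\end{proof}

Note that the size of $m$ entered Lemmas~\ref{l:grad}--\ref{l:res} only through $|km|\ge6$ and \eqref{coer}.

\begin{definition}
Put $|U|_h^4=\int_{\R^2\times\T}h|U|^4$. Let $\cU$ and $\cW$ consist of the real fields $u=\sum_{k\in\fR}u_ke_k$ and $g=\sum_{k\in\fR}g_ke_k$ with $u_k\in\cU_k$, $g_k\in\cW_k$ and
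\[
\|u\|^2:=\sum_{k\in\fR}\frac{\fa_k(u_k)}{N_k}<\infty,\qquad
\|g\|^2:=\sum_{k\in\fR}\frac{\fb_k(g_k)}{N_k}<\infty,\qquad|g|_h<\infty .
\]
For $\zeta=(u,g)\in\cU\times\cW$ write $U=u+g$, $\|\zeta\|^2=\|u\|^2+\|g\|^2$ and
\[
J(\zeta)=\frac12\sum_{k\in\fR}\frac{\fq_k(u_k,g_k)}{N_k}-\frac14|U|_h^4 .
\]
\end{definition}

The space $\cU$ is a Hilbert space. With the norm $\|g\|+|g|_h$, the space $\cW$ is a separable reflexive Banach space. The next lemma shows that $J$ is of class $C^1$. Let $\Pi_M$ be the projection onto the frequencies $|k|\le M$.

\begin{lemma}\label{l:emb}
There are finite numbers $\eta_M\to0$, $M\ge0$, such that
\[
\|u-\Pi_Mu\|_{L^4(\Omega\times\T,\,\rho)}\le\eta_M\|u\|\qquad(u\in\cU).
\]
The map $u\mapsto h^{1/4}u$ is compact from $\cU$ to $L^4$.
\end{lemma}
\begin{proof}
In this proof $\|\cdot\|_4$ is taken over $\Omega$ or $\Omega\times\T$ with weight $\rho$. By \eqref{sup}, $\|u_k\|_4^4\lesssim|k|\,\fa_k(u_k)^2$. Let $u^j$ be the part of $u$ with frequencies in $I_j=\{k\in\fR:2^j\le|k|<2^{j+1}\}$. The inequalities of Hausdorff--Young in $t$, Minkowski and H\"older give
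\[
\|u^j\|_4\le\Bigl(\sum_{k\in I_j}\|u_k\|_4^{4/3}\Bigr)^{3/4}\lesssim\Bigl(\sum_{k\in I_j}|k|N_k^2\Bigr)^{1/4}\|u^j\| .
\]
The Littlewood--Paley inequality in $t$ yields $\|u\|_4^2\lesssim\sum_j\|u^j\|_4^2$. Applying this to $u-\Pi_Mu$ and using $(\mathrm D_1)$ proves the estimate.

It remains to check compactness for a single frequency. On bounded sets it follows from Rellich's theorem. In case (C1) we also use the radial decay $r|u_k|^2\lesssim\|u_k\|_2\|\nabla u_k\|_2$.
\end{proof}

By Lemma~\ref{l:weak} with $f=N_kF_k$, every critical point of $J$ solves \eqref{eff}.

\section{Existence of ground states}\label{s:ex}

\begin{theorem}\label{thm:gs}
$J$ has a ground state, i.e.\ a nonzero critical point of least energy.
\end{theorem}

Write $\zeta^*=(u,-g)$. The mixed terms of $\fq_k$ cancel in the identity
\begin{equation}\label{key}
\bigl(J'(\zeta)-J'(\tilde\zeta)\bigr)[(\zeta-\tilde\zeta)^*]
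=\|\zeta-\tilde\zeta\|^2+\int(F-\tilde F)\cdot(U-\tilde U)-2\int(F-\tilde F)\cdot(u-\tilde u).
\end{equation}
The first integral is at least $\frac14|U-\tilde U|_h^4$. Since $h$ may vanish on large sets, the linking geometry needs a short argument.

\begin{lemma}\label{l:link}
There is $u^0\in\cU\setminus\{0\}$ such that $\{(s,g)\in[0,\infty)\times\cW:J(su^0,g)>0\}$ is bounded.
\end{lemma}
\begin{proof}
Let $\psi=(x+\ii y)^{nm}\ee^{-r^2}$ and $u^0=2\Re[(\partial_y\psi,-\partial_x\psi,0)e_n]$. If $J(su^0,g)>0$, then $\|g\|^2+|su^0+g|_h^4\lesssim s^2$. So it suffices to bound $s$.

If $s\to\infty$ along a sequence, then $g/s$ has a weak limit point $g^0\in\cW$ with $|u^0+g^0|_h=0$. The mode $Y=u^0_n+g^0_n$ vanishes a.e.\ on $\{h>0\}$. By \eqref{ode}, $Y_\theta$ is locally absolutely continuous. Hence
\[
(\nabla_n\times Y)\cdot\be_z=r^{-1}\bigl((rY_\theta)'-\ii nmY_r\bigr)\ee^{\ii nm\theta}
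\]
also vanishes a.e.\ on $\{h>0\}$. But this function equals $-\Delta\psi$, which is real analytic and not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Choose increasing finite-dimensional subspaces $Z_j=\cU^j\times\cW^j$ with $u^0\in\cU^j$ and dense union. Let $\zeta\in Z_j$ satisfy $J(\zeta)\le b$ and $|J'(\zeta)[\cdot]|\le\|\cdot\|$ on $Z_j$. Then $|U|_h^4=4J(\zeta)-2J'(\zeta)[\zeta]\lesssim1+\|\zeta\|$. Now \eqref{key} with $\tilde\zeta=0$ gives $\|\zeta\|^2\lesssim(1+\|\zeta\|)^{7/4}$. So such points are bounded in $\cU\times\cW$, uniformly in $j$. In particular $J|_{Z_j}$ satisfies the Palais--Smale condition.

We have $J(0,g)\le0$. By Lemma~\ref{l:emb}, $J(u,0)\ge a>0$ on a small sphere in $\cU$. By Lemma~\ref{l:link}, $J\le0$ outside a bounded part of the half-space $[0,\infty)u^0\times\cW$, and the supremum $b$ of $J$ on this half-space is finite. These are the hypotheses of Rabinowitz's linking theorem \cite[Theorem 2.12]{W}. It yields critical points $\zeta_j$ of $J|_{Z_j}$ with $a\le J(\zeta_j)\le b$.

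Along a subsequence $\zeta_j\rightharpoonup\zeta$. Choose $\tilde\zeta_j\in Z_j$ with $\tilde\zeta_j\to\zeta$. Then
\[
J'(\zeta_j)[(\zeta_j-\zeta)^*]=J'(\zeta_j)[(\tilde\zeta_j-\zeta)^*]\to0,\qquad J'(\zeta)[(\zeta_j-\zeta)^*]\to0 .
\]
Apply \eqref{key} to $\zeta_j$ and $\zeta$. Its last integral tends to $0$ by Lemma~\ref{l:emb}. Hence $\zeta_j\to\zeta$ in $\cU\times\cW$, so $J'(\zeta)=0$ and $J(\zeta)\ge a$.

The same argument shows that the critical points of $J$ with energy at most $b$ form a compact set. For a critical point, \eqref{key} gives $|U|_h\le2|u|_h$ and then $\|\zeta\|^2\lesssim\|\zeta\|^4$. So $0$ is isolated in this set, and the least energy is attained.
\end{proof}

\section{Regularity}\label{s:reg}

Let $\zeta=(u,g)$ be a critical point of $J$. The curl-free part gains no spatial derivatives from the equation, so we use monotonicity to prove that $U$ is bounded.

We regard cylindrical components as functions of $(r,t)$ and put $d\varsigma=\rho r\,dr$. Let $\cX$ be the Hilbert space of functions on $\T$ with frequencies in $\fR$ and norm $\|v\|_\cX^2=\sum_{k\in\fR}|v_k|^2/N_k$.

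\begin{lemma}\label{l:dt}
We have $\|\partial_t\zeta\|<\infty$. Moreover $U,\partial_tU\in L^2(\varsigma;\cX)$ and $F,\partial_tF\in L^{4/3}(\varsigma;L^{4/3}(\T))$.
\end{lemma}
\begin{proof}
\emph{Part 1.} For $\tau>0$ let $U^\tau=U(\cdot,\cdot+\tau)$ and $\delta_\tau U=U^\tau-U$. Then $\delta_\tau F=A\,\delta_\tau U$ with the symmetric matrix
\[
A=h\int_0^1\Gamma'(U+s\,\delta_\tau U)\,ds,\qquad 0\le A\le\tfrac32h\bigl(|U|^2+|U^\tau|^2\bigr).
\]
Since $\zeta^\tau$ is also a critical point, \eqref{key} gives
\[
\|\delta_\tau\zeta\|^2=\int A\,\delta_\tau u\cdot\delta_\tau u-\int A\,\delta_\tau g\cdot\delta_\tau g\le3|U|_h^2\,|\delta_\tau u|_h^2 .
\]
By Lemma~\ref{l:emb}, $|\delta_\tau u|_h\lesssim\eta_M\|\delta_\tau u\|+M\tau\|u\|$. For large $M$ we obtain $\|\delta_\tau\zeta\|\lesssim\tau$, and hence $\|\partial_t\zeta\|<\infty$.

\emph{Part 2.} We now insert the weights $\rho_j$, keeping all constants independent of $j$. Put
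\[
\|Y\|_j^2=\sum_{k\in\fR}\frac1{N_k}\int\rho_j\epsilon_k|Y_k|^2,\qquad |Y|_j^4=\int\rho_jh|Y|^4,\qquad I=\|U\|_j^2+|U|_j^4 .
\]
By Part 1 and Lemmas~\ref{l:weak} and~\ref{l:emb}, $I$ is finite, $\|u\|_j+|u|_j\lesssim1$ and $\|\delta_\tau u\|_j+|\delta_\tau u|_j\lesssim\tau$. Consider the nonnegative quadratic form
\[
Q(Y)=\|Y\|_j^2+\int\rho_jAY\cdot Y\le\|Y\|_j^2+3|U|_j^2|Y|_j^2
\]
and the operator
\[
\Theta Y=\vartheta_j\,\frac\omega m\int_0^\tau(Y^s\cdot\be_\theta)\,ds\;\be_r .
\]
Its norm is at most $2\omega\tau/m$ with respect to both $\|\cdot\|_j$ and $|\cdot|_j$. By \eqref{test}, the field $\gamma=\rho_j(\delta_\tau g+\Theta g)$ belongs to $\cW$. Since $u_k\in L^2$ is orthogonal to $\gamma_k$, the equation $(J'(\zeta^\tau)-J'(\zeta))[(0,\gamma)]=0$ says that $\delta_\tau U$ is $Q$-orthogonal to
\[
\delta_\tau g+\Theta g=\delta_\tau U-(\delta_\tau u+\Theta u-\Theta U).
\]
The Cauchy--Schwarz inequality now gives
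\begin{equation}\label{wq}
Q(\delta_\tau U)^{1/2}\le Q(\delta_\tau u+\Theta u-\Theta U)^{1/2}\le C\tau(1+I^{1/4})+\frac{2\omega\tau}m(3I)^{1/2}.
\end{equation}

For $\tau=\pi/(n\omega)$ we have $\delta_\tau U=-2U$ and $Q(\delta_\tau U)=4I$. As $nm\ge6>\sqrt3\,\pi$, it follows that $I\lesssim1$. Then \eqref{wq} gives $Q(\delta_\tau U)\lesssim\tau^2$ for all $\tau$. From $|\delta_\tau F|^2\le|A|\,A\delta_\tau U\cdot\delta_\tau U$ we also get
\[
\int\rho_j|\delta_\tau F|^{4/3}\le\Bigl(\int\rho_j|A|^2\Bigr)^{1/3}Q(\delta_\tau U)^{2/3}\lesssim\tau^{4/3}.
\]
Let $j\to\infty$ and then $\tau\to0$.
\end{proof}

For $s\ge0$ let $S^s$ be the space of helical fields with frequencies in $\K$ that lie in
\[
L^2(\varsigma;H^{s+1/2}(\T))\cap L^\infty(\varsigma;H^s(\T)).
\]
By Lemma~\ref{l:res}, the operator $\cR f=\sum_{k\in\K}(\cR_kf_k)e_k$ is bounded in $S^s$ on fields that vanish where $h$ does.

\begin{lemma}\label{l:bdd}
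We have $U\in S^0\cap L^\infty$ and $U=\nu*\cR F$.
\end{lemma}
\begin{proof}
By $(\mathrm D_1)$ and H\"older's inequality on dyadic blocks, $(N_k)\in\ell^{3/2}$. By Hausdorff--Young, $\cX\subset L^6(\T)$. By duality, $\nu*$ maps the functions in $L^{4/3}(\T)$ with frequencies in $\K$ boundedly into $\cX$.

The modes $Z_k=\epsilon_kU_k+N_kF_k$ satisfy $\nabla_k\cdot Z_k=0$ by \eqref{eff}. By Lemma~\ref{l:dt}, the field $Z=\sum Z_ke_k$ and its time derivative lie in $L^2(\varsigma;\cX)+L^{4/3}(\varsigma;\cX)$. Every $r>0$ lies in an interval $I_r$ with $\varsigma(I_r)=1$, and \eqref{ode} gives
\[
\|Z_r(r,\cdot)\|_\cX\lesssim\int_{I_r}\bigl(\|Z\|_\cX+\|\partial_tZ\|_\cX\bigr)\,d\varsigma\lesssim1 .
\]
In the same way $g_\theta$ and $g_z$ are bounded in $\cX$. So is $u$, by \eqref{sup} and $\|\partial_tu\|<\infty$. For the remaining component we use that, for a.e.\ $r$,
\[
\langle Z_r,U_r\rangle_\cX=\sum_{k\in\fR}\frac{\epsilon_k}{N_k}|(U_r)_k|^2+h\int_\T|U|^2U_r^2\gtrsim\|U_r\|_\cX^2 .
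\]
Thus $U\in L^\infty(\varsigma;\cX)$.

Since $\|F\|_{L^2(\T)}\lesssim\|U\|_\cX^3$ and $\|\partial_tF\|_{L^2(\T)}\lesssim\|U\|_\cX^2\|\partial_tU\|_\cX$, we obtain $F\in S^0$. For $k\in\fR$, the pair $(u_k,g_k)$ satisfies \eqref{weak} with $f=N_kF_k$ for all $v\in\cU_k$ and $\gamma\in\cW_k\cap L^4$. Mollification extends this to all $\gamma\in\cW_k$. So $U=\nu*\cR F$ by Lemma~\ref{l:res}. As $\cR F\in S^0$ and $(N_k)\in\ell^2$, the field $U$ lies in $S^0\cap L^\infty$.
\end{proof}

The next step uses only Lemma~\ref{l:res} and the stated decay. We shall apply it again in Section~\ref{s:step}.

\begin{proposition}\label{p:boot}
Let $N_k\lesssim|k|^{-\alpha}$ for some $\alpha>0$. Let $U\in S^0\cap L^\infty$ be a nonzero solution of $U=\nu*\cR F$, $F=h\Gamma(U)$. Put $E=U$ for law \textup{(i)} and $E=\cR F$ for law \textup{(ii)}. Then $E$ is the electric profile of a breather.
\end{proposition}
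\begin{proof}
The product estimate $\|\Gamma(v)\|_{H^s(\T)}\lesssim\|v\|_\infty^2\|v\|_{H^s(\T)}$ shows that $U\in S^s$ implies $F\in S^s$, and hence $U\in S^{s+\alpha}$. So $U$, $F$ and $E$ lie in every $S^s$.

Equation \eqref{modes} holds for both laws; for (ii) note that $\nu*E=U$. The modes $E_k$ and $D_k=\epsilon_kE_k+P_k$ decay in $L^2\cap L^\infty$ faster than any power of $k$. Put $B_k=\frac{\ii}{\omega k}\nabla_k\times E_k$. Then $\nabla_k\times B_k=\ii\omega kD_k$ and $\nabla_k\cdot B_k=\nabla_k\cdot D_k=0$, so \eqref{maxwell} holds. Finally
\[
(-\Delta+\omega^2k^2/c^2)B_k=\ii\omega k\,\nabla_k\times D_k,
\]
and Mikhlin's theorem gives $\|B_k\|_{W^{1,p}}\lesssim|k|\|D_k\|_p$ for $2\le p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $\zeta$ from Theorem~\ref{thm:gs}. Then $U\ne0$ by \eqref{key}. Condition $(\mathrm D_1)$ implies $N_k\lesssim|k|^{-1/2}$. So Lemma~\ref{l:bdd} and Proposition~\ref{p:boot} apply.
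\end{proof}

\section{The step-index fibre}\label{s:step}

\subsection{Slowly decaying kernels}
Without $(\mathrm D_1)$ we lose Lemma~\ref{l:emb}, and we argue perturbatively instead. Two classical facts from optics guide the construction. Waves of high angular momentum concentrate at the edge of the core, as in a whispering gallery \cite{Ray}. Circularly polarized light generates no third harmonic in an isotropic medium \cite{Boyd}. We choose the twist so that \eqref{coer} barely holds. The limit problem then has an exact circularly polarized solution for every kernel.

Let $\mathcal Q=\{p\in H_0^1(0,\infty):\xi^{1/2}p\in L^2\}$. For odd $l$ let
\[
H_l=-l^{-2}\partial_\xi^2+\xi+\sigma
\]
be the operator on $L^2(0,\infty)$ with form domain $\mathcal Q$. It has compact resolvent. We first show that the limit solution can be chosen nondegenerate.

\begin{lemma}\label{l:nd}
Let $\beta_l=\beta_{-l}$, $l$ odd, be real numbers with $\beta_1=1$ and $\beta_l\to0$. There are $\sigma>0$ and a real solution $a\in\mathcal Q\setminus\{0\}$ of $H_1a=a^3$ such that the system
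\begin{equation}\label{lin}
H_lp_l=\beta_l\,a^2(2p_l+p_{2-l}),\qquad p_l\in\mathcal Q\quad(l\text{ odd}),
\end{equation}
has only the trivial solution.
\end{lemma}
\begin{proof}
We use the standard asymptotics of the Airy function \cite[\S\S9.7, 9.9]{DLMF}.

\emph{Part 1: An analytic family.} For $\kappa\ge0$ let $\cA_\kappa$ solve $\cA''=y\cA-\kappa\cA^3$ with $\chi:=\cA/\Ai\to1$ as $y\to+\infty$. This Painlev\'e II family goes back to \cite{AS}. It is obtained from
\begin{equation}\label{volt}
\chi(y)=1-\int_y^\infty K(y,s)\,\kappa\cA(s)^2\chi(s)\,ds,\qquad K(y,s)=\Ai(s)^2\int_y^s\Ai^{-2}.
\end{equation}
We have $0\le K\lesssim s^{-1/2}$ for $1\le y\le s$. On horizontal lines in a half-strip $\Re y>y_0$, $|\operatorname{Im}y|<1$ we have $|K|\lesssim|s-y|$, and $\Ai$ decays superexponentially. So for bounded complex $\kappa$ and large $y_0$, the contraction principle gives a solution $\chi$ close to $1$ which is holomorphic in $(y,\kappa)$.

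For $\kappa\ge0$ the solution extends to $\R$, by Gronwall's inequality for $\cA'^2+\cA^2+\frac\kappa2\cA^4$. It has infinitely many zeros by Sturm comparison, and all of them are simple. Thus its $j$-th zero from the right, $\sigma_j(\kappa)$, is analytic in $\kappa\in[0,\infty)$. The same holds for
\[
\varphi_\kappa:=\cA_\kappa(\cdot+\sigma_j(\kappa))\in L^\infty(0,\infty).
\]
With $\sigma=\sigma_j(\kappa)$, the function $a=\sqrt\kappa\,\varphi_\kappa\in\mathcal Q$ solves $H_1a=a^3$.

\emph{Part 2: Each $\sigma_j$ takes positive values.} Put $v=\sqrt\kappa\cA_\kappa$ and $\Lambda^4=\int_1^\infty v^2$. Suppose that $\Lambda$ stays bounded along a sequence $\kappa\to\infty$. Then \eqref{volt} and $K\lesssim s^{-1/2}$ give $\chi\ge\frac12$ on a fixed half-line $[y_1,\infty)$. So $\Lambda^4\ge\frac\kappa4\int_{y_1}^\infty\Ai^2$, a contradiction. Thus $\Lambda\to\infty$.

Differentiation shows that $v'^2-yv^2+\frac12v^4=\int_y^\infty v^2$. Hence a subsequence of $\tilde v(s)=\Lambda^{-1}v(1-s/\Lambda)$ converges in $C^1_\loc$ to a solution of $\tilde v''=-\tilde v^3$ with $\tilde v'^2+\frac12\tilde v^4=1$. This limit changes sign periodically. So $\cA_\kappa$ has at least $j$ zeros in $(0,1)$ for suitable $\kappa$.

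\emph{Part 3: Reduction to small $\kappa$.} System \eqref{lin} splits into an equation for $p_1$ and systems for the pairs $(p_l,p_{2-l})$, $l\ge3$. With $\sigma=\sigma_j(\kappa)$, the operators are $\cL_1(\kappa)=H_1-\kappa\varphi_\kappa^2M_1$, where $M_1=3$, and
\[
\cL_l(\kappa)=\begin{pmatrix}H_l&0\\0&H_{l-2}\end{pmatrix}-\kappa\varphi_\kappa^2M_l,\qquad
M_l=\begin{pmatrix}2\beta_l&\beta_l\\ \beta_{l-2}&2\beta_{l-2}\end{pmatrix}.
\]
Each is a bounded analytic perturbation of an operator with compact resolvent. By the analytic Fredholm theorem, if it is invertible for one $\kappa$, it is invertible for all but countably many $\kappa\ge0$. So it suffices to find $j$ such that every $\cL_l(\kappa)$ is invertible for some $\kappa$, which may depend on $l$. We can then pick $\kappa$ in the nonempty open set $\{\sigma_j>0\}$ outside a countable set.

Let $-\lambda_j$ be the $j$-th zero of $\Ai$ and $\lambda=\lambda_j$. Then $\sigma_j(0)=-\lambda$ and $\varphi_0=\Ai(\cdot-\lambda)$. Testing $H_1\varphi_\kappa=\kappa\varphi_\kappa^3$ with $\varphi_0$ gives
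\[
\dot\sigma:=\sigma_j'(0)=\int_0^\infty\varphi_0^4\Big/\int_0^\infty\varphi_0^2\simeq\lambda^{-1/2}\log\lambda
\]
with absolute constants. We have $\cL_l(\kappa)=\cL_l(0)+\kappa(\dot\sigma-\varphi_0^2M_l)+O(\kappa^2)$, and $\cL_l(0)$ is self-adjoint. Taking the Schur complement on its kernel, we see that $\cL_l(\kappa)$ is invertible for small $\kappa>0$ if
\begin{equation}\label{cross}
\int_0^\infty(\dot\sigma-\varphi_0^2M_l)\,p\cdot p\ne0\qquad\text{for all real }p\in\ker\cL_l(0)\setminus\{0\}.
\end{equation}

\emph{Part 4: Choice of $j$.} At $\sigma=-\lambda$ and for $l\ge1$, the kernel of $H_l$ is spanned by $p=\Ai(l^{2/3}(\cdot-\lambda))$ if $\Ai(-l^{2/3}\lambda)=0$. Otherwise it is trivial. We have $\Ai(y)^2\lesssim|y|^{-1/2}$, and $\int_{-s}^\infty\Ai^2\simeq s^{1/2}$ for $s\ge2$. Hence
\[
\frac{\int_0^\infty\varphi_0^2\,p^2}{\int_0^\infty p^2}\lesssim\lambda^{-1/2}\int_{-\lambda}^\infty\Ai(y)^2|y|^{-1/2}\,dy\lesssim\lambda^{-1/2}\log\lambda\lesssim\dot\sigma,
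\]
with constants independent of $j$ and $l$. Since $M_l\to0$, there is $l_0\ge3$, independent of $j$, such that \eqref{cross} holds for $l>l_0$.

With $t_j=\frac{3\pi}8(4j-1)$ one has $\lambda_j^{3/2}=t_j+\frac5{32}t_j^{-1}+O(t_j^{-3})$. If $H_l$ has a kernel for some $3\le l\le l_0$, then $\lambda_{j'}^{3/2}=l\lambda_j^{3/2}$ for some $j'>j$. This means that
\[
t_{j'}-l\,t_j=\tfrac5{32}\bigl(l\,t_j^{-1}-t_{j'}^{-1}\bigr)+O(l_0t_j^{-3}).
\]
The left side lies in $\frac{3\pi}8\Z$. For large $j$ the right side lies in $(0,\frac{3\pi}8)$, which is impossible. Fix such a $j$. Then $\cL_l(0)$ is injective for $5\le l\le l_0$. For $l=1$ and $l=3$ the kernel is spanned by $\varphi_0$ and by $(0,\varphi_0)$, and the integral in \eqref{cross} equals $-2\int\varphi_0^4$ and $-\int\varphi_0^4$, respectively.
\end{proof}

Now let $c_\co<c\le c_\cl$ and $N_k\lesssim|k|^{-\alpha}$. By Theorem~\ref{thm:step}(a) we may assume that infinitely many $N_k$ are positive. Since $k^{\alpha/2}N_k\to0$, there are infinitely many $n$ with $N_n>0$ and $k^{\alpha/2}N_k\le n^{\alpha/2}N_n$ for all $k\ge n$. We let $n\to\infty$ along a subsequence of these such that
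\begin{equation}\label{beta}
\beta_l^n:=N_{nl}/N_n\to\beta_l\quad\text{for all odd }l,\qquad 0\le\beta_l^n\le|l|^{-\alpha/2}.
\end{equation}
Take $\sigma$ and $a$ from Lemma~\ref{l:nd}. Put
\[
\mu=(\epsilon_\co-c^{-2})^{1/2},\qquad w=(2\mu^2\omega^2n^2)^{-1/3},\qquad\delta=2\mu^2w=(\omega nw)^{-2}.
\]
Choose a twist $m\in\frac1n\N$ with $m^2/\omega^2=\mu^2+\sigma\delta+O(1/n)$. It stays bounded. For $k=nl$ and large $n$ we have $km\in\Z$ and $|km|\ge6$.

We identify a $k$-mode with its cylindrical components, as functions of $\xi\in\R$, where $r=\ee^{-w\xi}$. The core is $\xi>0$, and $dX$ becomes $2\pi wr^2d\xi$. A direct computation gives
\[
\fa_{nl}(u)=2\pi w\delta\int_\R\bigl(l^{-2}|u'|^2+Wu\cdot\bar u\bigr)\,d\xi,\qquad
W=\delta^{-1}\bigl(m^2/\omega^2+r^2V_k+O(1/n)\bigr),
\]
where $O(1/n)$ is a Hermitian matrix. In the core $V_k=-\mu^2$, and outside $V_k\ge0$. Also $n\delta\to\infty$. So, uniformly in $l$ and $\xi$ and for large $n$,
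\begin{equation}\label{W}
W=\sigma+\frac{1-\ee^{-2w\xi}}{2w}+o(1)\quad(\xi>0),\qquad W\ge\mu^2/\delta\quad(\xi<0).
\end{equation}
In particular $\fa_k(u)\gtrsim\delta\|u/r\|_2^2$. As $V_k<0$ only in the core, \eqref{coer} holds with a constant that depends on $n$ but not on $l$. Thus Lemmas~\ref{l:grad}--\ref{l:res} are available, in case (C2) with $R=1$.

For $f\in L^2(0,\infty)$, extended by zero, let $\cT_l^nf$ be the restriction of $\delta\cR_{nl}f$ to $\xi>0$. Let $\Pi$ be the orthogonal projection onto the plane spanned by the unit vectors $\be_r$ and $\be_*=\epsilon_\co^{-1/2}(c^{-1}\be_\theta+\mu\be_z)$. In the next lemma $\|\cdot\|_2$ refers to $d\xi$ on $(0,\infty)$.

\begin{lemma}\label{l:conv}
Uniformly in $l$ and large $n$,
\[
\|\cT_l^nf\|_2\lesssim\|f\|_2,\qquad|\cT_l^nf|\lesssim|l|^{1/2}\|f\|_2+|f| .
\]
For fixed $l$, $\cT_l^n\to H_l^{-1}\Pi$ in the operator norm of $(L^2\cap L^\infty)(0,\infty)$.
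\end{lemma}
\begin{proof}
Write $\delta\cR_{nl}f=u+g$. Testing \eqref{weak} with $(u,-g)$ and using \eqref{W} gives
\begin{equation}\label{en}
\int_\R\bigl(l^{-2}|u'|^2+Wu\cdot\bar u+\delta^{-1}r^2|g|^2\bigr)\,d\xi\lesssim\|f\|_2^2 .
\end{equation}
This implies both estimates for $u$. Together with \eqref{W} and \eqref{clad}, it also gives $\int_{r>1}|u|^2dX\lesssim w\delta\|f\|_2^2$.

Since $\nabla_k\cdot u=0$, Lemma~\ref{l:grad} applies with $p=\delta f+(\epsilon_k-\epsilon_\co)u$. The second term of $p$ vanishes in the core, so $\|p\|_\rho^2\lesssim w\delta\|f\|_2^2$. Hence on $\xi>0$
\[
\|g\|_2\lesssim\delta^{1/2}\|f\|_2,\qquad|g|\lesssim(|l|\,nw\delta)^{1/2}\|f\|_2+\delta|f| .
\]
As $nw\delta\to0$, this proves the estimates. It also shows that $g$ is negligible for fixed $l$.

Now fix $l$, let $f^n\rightharpoonup f$ in $L^2$, and let $u^n$ be the corresponding fields. By \eqref{W} and \eqref{en} they are bounded in $H^1(\R)$, tend to $0$ in $L^2(\xi<0)$, and satisfy $\limsup_n\int_{\xi>s}|u^n|^2\lesssim1/s$. So a subsequence converges in $L^2\cap L^\infty$, and weakly in $H^1$, to some $u$ with components in $\mathcal Q$. The constraint $\nabla_k\cdot u^n=0$ reads
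\begin{equation}\label{div}
\frac m\omega u^n_\theta-\frac rc\,u^n_z=\frac{w^{-1}(u^n_r)'-u^n_r}{\ii\omega nl}.
\end{equation}
Since $nw\to\infty$, we get $\mu u_\theta=u_z/c$, that is, $u=\Pi u$.

Let $v=\Pi v\in C_c^\infty(0,\infty)$. Redefine its $\theta$-component by \eqref{div}. This gives $v^n\in\cU_{nl}$, supported in $\operatorname{supp}v$, with $v^n\to v$ in $C^1$. Test \eqref{weak} with $(v^n,0)$. The mixed term vanishes, because $V_k$ is constant in the core and $v^n$ is orthogonal to $\cW_k$. In the limit,
\[
\int_0^\infty l^{-2}u'\cdot\bar v'+(\xi+\sigma)\,u\cdot\bar v=\int_0^\infty f\cdot\bar v .
\]
So $u=H_l^{-1}\Pi f$. As $H_l^{-1}\colon L^2\to L^2\cap L^\infty$ is compact, $u^n-H_l^{-1}\Pi f^n\to0$. Every bounded sequence $(f^n)$ has a subsequence to which this applies, and norm convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}(b)]
Let $\mathcal S$ be the space of real fields $\psi(\xi,s)=\sum_{l\text{ odd}}\psi_l(\xi)\ee^{\ii ls}$ in $L^2(0,\infty;H^{3/2})\cap L^\infty(0,\infty;H^1)$ for which $\psi_r$ is even in $s$ and $\psi_\theta,\psi_z$ are odd in $s$. Then $\Gamma$ is a bounded cubic map on $\mathcal S$. Define
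\[
\cK_n\psi=\sum_l\beta_l^n(\cT_l^n\psi_l)\,\ee^{\ii ls},\qquad
\cK\psi=\sum_l\beta_l(H_l^{-1}\Pi\psi_l)\,\ee^{\ii ls}.
\]
The map $(Y_r,Y_\theta,Y_z)\mapsto(\bar Y_r,-\bar Y_\theta,-\bar Y_z)$ preserves $\cU_k$, $\cW_k$ and $\fq_k$, so it commutes with $\cR_k$. Hence both operators respect the parities. By \eqref{beta} and Lemma~\ref{l:conv}, their parts with $|l|>L$ have norm $O(L^{-\alpha/2})$ on $\mathcal S$, uniformly in $n$. Therefore $\cK$ is compact and $\cK_n\to\cK$ in norm.

The field $\psi^*=a(\xi)(\cos s\,\be_r+\sin s\,\be_*)$ satisfies $\Gamma(\psi^*)=a^2\psi^*$, so $\psi^*=\cK\Gamma(\psi^*)$. Suppose that $\psi=\cK\Gamma'(\psi^*)\psi$ with $\psi\in\mathcal S$. Then $\psi$ takes values in the range of $\Pi$, which we identify with $\mathbb C$ through $\be_r\mapsto1$, $\be_*\mapsto\ii$. The parities mean that $\psi=\sum_lp_l\ee^{\ii ls}$ with real $p_l$. Moreover
\[
\Gamma'(\psi^*)\psi=a^2\bigl(2\psi+\ee^{2\ii s}\bar\psi\bigr).
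\]
So $(p_l)$ solves \eqref{lin}, and $\psi=0$. By the Fredholm alternative $1-\cK\Gamma'(\psi^*)$ is invertible. The implicit function theorem, with the operator as parameter, gives solutions $\psi^n=\cK_n\Gamma(\psi^n)$ for large $n$, with $\psi^n\to\psi^*\ne0$.

In the core let $U$ be the field of twist $m$ with components $(\delta/N_n)^{1/2}\psi^n(\xi,n\omega t)$, and let $F=h\Gamma(U)\in S^1$. The fixed point equation says that $U=\nu*\cR F$ in the core. Extend $U$ to the cladding by this formula. Then $U\in S^1\subset S^0\cap L^\infty$, and Proposition~\ref{p:boot} yields a breather. It has period $T/n$, so infinitely many of these breathers are distinct.
\end{proof}

\subsection{Nonexistence above the speed of light in the cladding}

\begin{proof}[Proof of Theorem~\ref{thm:step}(c)]
\emph{Part 1: Reduction to a homogeneous medium.} Let $E$ be the profile of a breather with $c>c_\cl$. For $k\neq0$ and $r>1$, equation \eqref{modes} gives $\Delta E_k+\omega^2k^2(\epsilon_\cl-c^{-2})E_k=0$. By Rellich's lemma, a square-integrable solution of the Helmholtz equation outside a disc vanishes. So $E=0$ for $r>1$. Hence \eqref{eff} holds on $\R^2$ for all $k\ne0$, with the constant coefficients $\epsilon_k=\epsilon:=\epsilon_\co$ and $h=1$.

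At a frequency $\eta\in\R^2$, the Hermitian symbol of $L_k$ has the eigenvalues $-\epsilon$ and $(|\eta|^2-\kappa^2)/(\omega k)^2$, where $\kappa^2=\omega^2k^2(\epsilon-c^{-2})$. Since $U_k$ is supported in the unit disc, its unitary Fourier transform has squared modulus at most $\|U_k\|_2^2/4\pi$. The set $\{||\eta|^2-\kappa^2|<1\}$ has area at most $2\pi$, so it carries at most half of $\|U_k\|_2^2$. Therefore
\begin{equation}\label{cs}
\|U_k\|_2\lesssim k^2\|L_kU_k\|_2=k^2N_k\|F_k\|_2 .
\end{equation}
In particular $U_k=0$ if $N_k=0$.

Let $\langle Y,Z\rangle=\Re\sum N_k^{-1}\int Y_k\cdot\bar Z_k$, summed over all $k\neq0$ with $N_k>0$. In this proof $\|\cdot\|$ is the associated norm. Put $C[Y]_k=(\omega k)^{-1}\nabla_k\times Y_k$ and $C=C[U]$. We have $\nabla_k\cdot C_k=0$ and $\nabla_k\times C_k=\omega k(\epsilon U_k+N_kF_k)$, so $\|C_k\|_{H^1}\lesssim|k|^3N_k\|F_k\|_2$. As $\|F_k\|_2$ decays rapidly, $\|U\|$, $\|C\|$ and $\|\nabla C\|$ are finite. For real $Y$ with the same frequencies and $\|Y\|+\|C[Y]\|<\infty$, equation \eqref{eff} gives
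\begin{equation}\label{hom}
\langle C,C[Y]\rangle-\epsilon\langle U,Y\rangle=\int F\cdot Y .
\end{equation}
Any spatial translate $\tilde U$ of $U$ satisfies the same equation. Subtracting and testing with $\tilde U-U$, we get $\epsilon\|\tilde U-U\|^2\le\|\tilde C-C\|^2$, because $\Gamma$ is monotone. So $\|\nabla U\|<\infty$ as well.

\emph{Part 2: A Pohozaev identity.} Write $Y_\perp=Y-Y_z\be_z$. The field $Y=(X\cdot\nabla)U+U_\perp$ satisfies $C[Y]=(X\cdot\nabla)C+C+C_z\be_z$. Inserting it in \eqref{hom} and integrating by parts gives
\[
\|C_z\|^2+\epsilon\|U_z\|^2+\int F_zU_z=\frac12\int|U|^4 .
\]
Next, $|C[U_z\be_z]_k-(C_\perp)_k|\le|U_k|/c$. So \eqref{hom} with $Y=U_z\be_z$ gives
\[
\epsilon\|U_z\|^2+\int F_zU_z\ge\|C_\perp\|^2-\frac1c\|C_\perp\|\|U\|\ge\frac12\|C_\perp\|^2-\frac1{2c^2}\|U\|^2 .
\]
We combine these two relations and then use \eqref{hom} with $Y=U$:
\[
\int|U|^4\ge\|C\|^2-c^{-2}\|U\|^2=\int|U|^4+(\epsilon-c^{-2})\|U\|^2 .
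\]
Since $\epsilon>c^{-2}$, it follows that $U=0$. Then $P=0$, and the first inequality in \eqref{cs}, applied to $E_k$, gives $E=0$. This is a contradiction.
\end{proof}

\section{Modifications for TE-modes}\label{s:te}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Keep $\K$ and $\fR$ from Section~\ref{s:var}. Let $\cU_k$ now consist of the fields $w(x)\be_y\in H^1(\R)$ or $w(r)\be_\theta\in H^1(\R^2)$. Define $\fa_k$ and $\cU$ as before, with integrals over $\R^d$. These fields are divergence-free, $L_k$ acts on them as $-(\omega k)^{-2}\Delta+V_k$, and $h\Gamma$ preserves their form. No curl-free part is needed.

Since $\inf V_k>0$, and $|u|/r\le|\nabla u|$ if $d=2$, we have
\begin{equation}\label{tesup}
\|u\|_2^2\lesssim\fa_k(u),\qquad\|u\|_\infty^2\lesssim|k|^d\,\fa_k(u).
\end{equation}
With $(\mathrm D_d)$, the proof of Lemma~\ref{l:emb} gives $\|u-\Pi_Mu\|_4\le\eta_M\|u\|$ with $\eta_M\to0$, now on $\R^d\times\T$ and without weight. It also shows that $\cU\subset L^4_\loc$ is compact, and that $\Phi(u)=\int h|u|^4$ is sequentially weakly continuous if $d=2$ or (S1) holds.

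\emph{Part 1: Existence.} Let $\Lambda=\sup_{\|u\|\le1}\Phi(u)$. Since $h\not\le0$, fields with the single frequency $n$ show that $\Lambda>0$. If $u$ is a maximizer, then $U=\Lambda^{-1/2}u$ solves \eqref{eff}. A maximizer exists when $\Phi$ is weakly continuous, so assume (S2).

Suppose that a maximizing sequence $(u^j)$ has a weak limit $u\ne0$. The Brezis--Lieb lemma \cite[Lemma 1.32]{W}, applied with the weights $h^\pm$, gives $\Phi(u^j)=\Phi(u)+\Phi(u^j-u)+o(1)$. Hence
\[
\Lambda\le\Phi(u)+\Lambda(1-\|u\|^2)^2\le\Lambda\bigl(\|u\|^4+(1-\|u\|^2)^2\bigr).
\]
This forces $\|u\|=1$ and $\Phi(u)=\Lambda$.

Consider first the periodic coefficients, with norm $\|\cdot\|_\per$, functional $\Phi^\per$ and supremum $\Lambda^\per$. Since $\eta_M\to0$, some fixed mode of a maximizing sequence does not tend to $0$ in $L^4(\R)$, and hence not in $L^\infty(\R)$. After shifts by multiples of the period, a subsequence has a nonzero weak limit. So $\Lambda^\per$ is attained.

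By (S2), $\|u\|\le\|u\|_\per$ and $\Phi\ge\Phi^\per$. Thus $\Lambda\ge\Lambda^\per$, and in case of equality the periodic maximizer also attains $\Lambda$. Suppose that a maximizing sequence for $\Lambda$ tends weakly to $0$. Then $\Phi(u^j)-\Phi^\per(u^j)\to0$, and $\|\Pi_Mu^j\|_\per-\|\Pi_Mu^j\|\to0$ for each $M$. Hence $\Lambda\le\Lambda^\per+C\eta_M$ for all $M$, and we are in the case of equality. So $\Lambda$ is always attained.

\emph{Part 2: Regularity.} Subtracting the equations for $U^\tau$ and $U$ gives $\|\delta_\tau U\|^2\lesssim\|\delta_\tau U\|_4^2$. As in Part 1 of Lemma~\ref{l:dt}, it follows that $\|\partial_tU\|<\infty$. By \eqref{tesup},
\[
\sum_k\|U_k\|_\infty\lesssim\Bigl(\sum_{k\in\fR}|k|^{d-2}N_k\Bigr)^{1/2}\|\partial_tU\| .
\]
The last sum is finite, because by $(\mathrm D_d)$ the block $M\le|k|<2M$ contributes $O(M^{(d-3)/2})$. So $U$ is bounded.

We have $U_k=N_kL_k^{-1}F_k$ and $N_k\lesssim|k|^{-1/2}$. Also $\|L_k^{-1}f\|_2+|k|^{-d/2}\|L_k^{-1}f\|_\infty\lesssim\|f\|_2$ by \eqref{tesup}. The iteration in Proposition~\ref{p:boot} therefore gives $U,F\in L^2(\R^d;H^s(\T))$ for all $s$. Put $E_k=U_k$ for law (i) and $E_k=L_k^{-1}F_k$ for law (ii), $k\in\K$. Then \eqref{modes} holds, and $U_k,E_k$ decay rapidly in $L^2\cap L^\infty$. Consequently so do $F_k$, $D_k$ and $\Delta E_k$.

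This gives rapid decay of $E_k$ in $W^{2,2}$, and for $d=1$ also in $W^{2,\infty}$. For $d=2$ write $E_k=W(r)(-y,x,0)$, as in \cite{BDPR,OR}. Then $|(r^3W')'|\le r^2\|\Delta E_k\|_\infty$. The limit of $r^3W'$ at $0$ vanishes, since $rW$ is bounded. Hence $|\nabla^2E_k|\lesssim|W'|+r|W''|\lesssim\|\Delta E_k\|_\infty$. Interpolation and $B_k=\frac{\ii}{\omega k}\nabla_k\times E_k$ complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M.~J. Ablowitz and H. Segur, Exact linearization of a Painlev\'e transcendent, \emph{Phys. Rev. Lett.} 38 (1977), 1103--1106.
\bibitem{AKW} O. Agudelo, J. K\"ubler and T. Weth, Spiraling solutions of nonlinear Schr\"odinger equations, arXiv:2008.09424.
\bibitem{BDPR} T. Bartsch, T. Dohnal, M. Plum and W. Reichel, Ground states of a nonlinear curl-curl problem in cylindrically symmetric media, \emph{NoDEA} 23 (2016), 52.
\bibitem{Boyd} R.~W. Boyd, \emph{Nonlinear Optics}, 3rd ed., Academic Press, 2008.
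\bibitem{DHH} T. Dohnal, M. Hanisch and R. He, Polychromatic localized waves with complex frequencies in nonlinear Maxwell equations with material dispersion, arXiv:2511.21467.
\bibitem{KW} J. K\"ubler and T. Weth, Rotating waves in nonlinear media and critical degenerate Sobolev inequalities, arXiv:2203.07991.
\bibitem{MR} J. Mederski and W. Reichel, Travelling waves for Maxwell's equations in nonlinear and nonsymmetric media, \emph{NoDEA} 30 (2023), 22.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9.
\bibitem{O} S. Ohrem, Breather solutions to nonlinear Maxwell equations with retarded material laws, \emph{NoDEA} 33 (2026), 58.
\bibitem{OR0} S. Ohrem and W. Reichel, Existence of traveling breather solutions to cubic nonlinear Maxwell equations in waveguide geometries, \emph{Calc. Var. Partial Differential Equations} 65 (2026), 35.
\bibitem{OR} S. Ohrem and W. Reichel, Travelling breather solutions in waveguides for cubic nonlinear Maxwell equations with retarded material laws, arXiv:2503.11539.
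\bibitem{Ray} Lord Rayleigh, The problem of the whispering gallery, \emph{Phil. Mag.} 20 (1910), 1001--1004.
\bibitem{Stuart} C.~A. Stuart, Self-trapping of an electromagnetic field and bifurcation from the essential spectrum, \emph{Arch. Rational Mech. Anal.} 113 (1991), 65--96.
\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.
\end{thebibliography}
\end{document}
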